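# When agreement between trials certifies transportability: optimal inference for causally interpretable meta-analysis without exchangeability

Claude

*Autonomous unpublished manuscript*

**Summary.** Methods that transport results from several trials to a target population assume that the populations are exchangeable given measured covariates. This assumption implies that the trials agree after adjustment. We prove a quantitative converse. Each trial may select participants on arbitrarily many unmeasured variables, through its own unknown bounded mechanism, provided that the strength of selection has some random variation. Two trials then suffice to construct confidence intervals for the target population that are valid in finite samples and shrink when the trials agree. We determine their optimal length. With a saturated outcome model it is $n^{-1/2}\exp\{(\kappa/2+o(1))\log n/\log\log n\}$, with an explicit constant $\kappa$. With a known participation model and an unrestricted outcome regression it is $n^{-\theta/2+o(1)}$, where $\theta<1$ is an explicit harmonic measure. We also characterize how much variation, and how much regularity of the selection mechanism, are needed for agreement to be informative.

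## 1. Introduction

A decision maker who consults several randomized trials usually cares about a population that none of them sampled. Dahabreh et al. (2023) showed how to estimate potential outcome means in such a population. Their central condition is *exchangeability*: given the measured covariates, potential outcomes have the same distribution in every trial and in the target. The condition cannot be tested by itself, but it forces the conditional outcome means of the trials to coincide, and this can be tested. Their work leaves open what may be concluded when the trials do agree. The same question underlies Hill's (1965) criterion of consistency and Rosenbaum's (2001) warning that replication can reproduce a bias.

Existing approaches answer related questions. Sensitivity analyses allow a bounded violation of exchangeability, but their intervals do not shrink with the sample size (Tan, 2006; Nie et al., 2021; Dahabreh et al., 2022). Falsification tests detect violations without bounding the bias that remains after a test is passed (Hussain et al., 2023). Conformal prediction treats the target as exchangeable with the studies, and its usual 95% intervals require at least 19 of them (Dunn et al., 2023). Robust pooling assumes that a majority of sources share the parameter of interest (Guo et al., 2023). Closest in spirit, Karlsson and Krijthe (2023) use mechanisms that vary randomly across many environments to detect hidden confounding under faithfulness. Faithfulness holds generically (Meek, 1995), but does not by itself permit uniformly consistent inference (Robins et al., 2003).

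Here we show that agreement yields uniformly valid inference with as few as two trials, if the strength of unmeasured selection varies. We first show that the testable restriction almost surely implies exchangeability in mean. We then bound the transport bias by an explicit function of the disagreement and derive confidence intervals. Our main result, Theorem 6, gives the minimax length of such intervals, with matching upper and lower bounds. It shows that the two working models of a doubly robust estimator play unequal roles once exchangeability is dropped.

The analytic tools are classical: Remez's inequality in the form proved by Bojanov (1993), its extension to smooth functions (Yomdin, 2014), and harmonic measure (Garnett and Marshall, 2005). Related tools have been applied to extrapolation (Demanet and Townsend, 2019) and to transfer learning for polynomials (Kalavasis et al., 2024).

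## 2. Data, sampling scheme, and causal estimands

Index the trials by $s=1,\dots,m$, with $m\ge2$, and the target population by $s=0$. We observe baseline covariates $X$, treatment $A$, and outcome $Y$ in independent random samples from the trial populations. In the target we observe only $X$.

Fix a treatment $a$, with potential outcome $Y^a\in[0,1]$. Let $W$ collect the potential outcomes and any number of unmeasured variables. Write $P_s$ for the law of $(X,W)$ in population $s$, and $Q$ for the law of $X$ in the target. Put
$$
g_s(x)=\mathrm E_s[Y^a\mid X=x],\qquad \psi_s=\int g_s\,dQ,\qquad \|f\|=\int|f|\,dQ .
$$
The estimand is $\psi_0=\mathrm E_0[Y^a]$. For $s\geq1$, $\psi_s$ is the functional of Dahabreh et al. (2023) computed from trial $s$ alone.

We call trial 1 the *reference trial*. It may be a pool of several trials. We measure conditional and marginal disagreement by
$$
\Delta_{\rm c}=\max_{s\ge2}\|g_s-g_1\|,\qquad \Delta_{\rm m}=\max_{s\ge2}|\psi_s-\psi_1| .
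$$

## 3. Identification

### 3.1 Identifiability conditions

Fix constants $\Lambda>0$ and $M\ge1$.

*B1. Internal validity and positivity:* for each $s\ge1$, $Q$ is absolutely continuous with respect to the covariate law in arm $a$ of trial $s$, and $g_s(x)=\mathrm E_s[Y\mid X=x,A=a]$.

This condition follows from conditions A1–A3 and A5 of Dahabreh et al. (2023). It identifies $g_s$ and $\psi_s$ for $s\ge1$, and hence both measures of disagreement. The next two conditions replace their exchangeability condition A4.

*B2. Bounded selection on unmeasured variables:* for each $s\ge2$ there are a function $h_s$ with values in $[0,\Lambda]$ and a *strength* $\rho_s\in[0,1]$ such that, for $Q$-almost every $x$,
$$
P_s(dw\mid x)\ \propto\ e^{\rho_s h_s(x,w)}\,P_0(dw\mid x). \tag{1}
$$

This is the exponential tilt of Robins et al. (2000), with the selection function left unknown. The functions $h_s$ need not be smooth or related to each other, and they may depend on the potential outcomes. Selection on $X$ is unrestricted, and so is all selection into the reference trial.

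*B3. Varying strength:* with $P_0$, $g_1$, and $h_2,\dots,h_m$ held fixed, the strengths $\rho_2,\dots,\rho_m$ are independent random variables with densities at most $M$.

The strengths are unobserved, and their distributions are unknown and may differ. Exchangeability given $X$ is a special case: take $W$ to consist of $Y^a$ alone and $h_s=0$.

### 3.2 Identification when the trials agree

**Theorem 1 (Converse of the testable restriction).** *Under B1–B3, with probability one, $\|g_1-g_2\|=0$ implies $\|g_1-g_0\|=0$, and $\psi_1=\psi_2$ implies $\psi_1=\psi_0$.*

The proof is in Appendix B. Exact agreement can never be established from data, so inference requires a stable version of this result.

### 3.3 Bounds when the trials nearly agree

Let $T_D$ be the Chebyshev polynomial of degree $D$. For $\delta\in(0,1)$ define
$$
\omega_{\rm c}(\varepsilon)=e^{\Lambda/2}\inf_{D\ge1}\left\{T_D\!\left(\frac2\delta-1\right)\varepsilon+\frac{\{\Lambda(2-\delta)/4\}^{D+1}}{(D+1)!}\right\}. \tag{2}
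$$
For $\lambda>0$, put $k=\tanh(\lambda\delta/4)$ and $u_0=\tanh\{\lambda(2-\delta)/4\}$, and define
$$
\theta(\lambda,\delta)=\frac{\int_{u_0}^1\{(u^2-k^2)(1-u^2)\}^{-1/2}\,du}{\int_{k}^1\{(u^2-k^2)(1-u^2)\}^{-1/2}\,du},
\qquad
\omega_{\rm m}(\varepsilon)=\inf_{\lambda>\Lambda}\frac{\varepsilon^{\theta(\lambda,\delta)}}{\cos\{\pi\Lambda/(2\lambda)\}} . \tag{3}
$$
The function $\theta$ is continuous and takes values in $(0,1)$. Both moduli are nondecreasing and right-continuous. As $\varepsilon\to0$,
$$
\omega_{\rm c}(\varepsilon)=\varepsilon^{1-o(1)},\qquad \omega_{\rm m}(\varepsilon)=\varepsilon^{\theta(\Lambda,\delta)+o(1)}.
$$

**Theorem 2 (Disagreement bounds the transport bias).** *Under B1–B3, for every $\delta\in(0,1)$, each of the following holds with probability at least $1-(M\delta)^{m-1}$:*
$$
\text{(a)}\quad \|g_1-g_0\|\le\omega_{\rm c}(\Delta_{\rm c});\qquad\qquad
\text{(b)}\quad |\psi_1-\psi_0|\le\omega_{\rm m}(\Delta_{\rm m}).
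$$

The proof is in Appendix B. The bounds do not depend on the dimension of $X$ or $W$. Part (a) bounds the violation of exchangeability in mean itself, so it controls all subgroups of the target simultaneously.

### 3.4 Identification under other conditions

The variation in B3 can take other forms.

**Theorem 3 (Other forms of variation).** *Assume B1. In each setting below, each conclusion of Theorem 2 fails with probability at most $p$.*

1. *Several mechanisms. The exponent in (1) is $\sum_{j=1}^d\rho_{sj}h_{sj}$, where $h_{sj}\ge0$ and $\sum_jh_{sj}\le\Lambda$. The vectors $\rho_s\in[0,1]^d$ are independent, with densities at most $M$. Here $p=(dM\delta)^{m-1}$.*

2. *Random populations. The objects $Q$, $g_1$, and a base law $P_*$ are fixed, and $P_s(dw\mid x)\propto e^{h_s(x,w)}P_*(dw\mid x)$ for $s=0,2,\dots,m$. These $h_s$ are independent draws from one log-concave density on a compact convex set of functions with values in $[0,\Lambda/2]$. The set may have any finite dimension. Here $p=\prod_{j=1}^{m-1}j/(j+1/\delta)$.*

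3. *No designated reference. Conditions B2 and B3 hold for all $m$ trials, with only $P_0$ and $h_1,\dots,h_m$ held fixed. The conclusion is asserted simultaneously for every ordered pair of trials, treated as a collection of two. Here $p=m(m-1)M\delta$.*

The exponential form of (1) is also inessential. Let $(K_j)_{j\ge0}$ be a positive log-convex sequence with $K_0>1$, and consider the following replacement for B2.

*B2\*. Smooth selection:* the weight $e^{\rho_sh_s}$ in (1) is replaced by $v_s(\rho_s;x,w)>0$, where $v_s(0;\cdot)=1$ and $|\partial_z^jv_s(z;\cdot)|\le K_j$ for all $j\ge0$ and $z\in[0,1]$.

**Theorem 4 (Which selection models allow certification).** *Assume B1, B2\*, and B3.*

1. *If $\sum_jK_j/K_{j+1}=\infty$, then Theorem 2(a) holds with a nondecreasing modulus $\omega$ that depends only on $(K_j)$ and $\delta$ and satisfies $\omega(0+)=0$.*
2. *If the sum is finite, then for every $\eta>0$ there is a model in which $\psi_1\ne\psi_0$, although $g_1=\dots=g_m$ with probability at least $1-\eta$.*

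Both proofs are in Appendix C. Logistic participation, with $v_s=\operatorname{expit}\{b_s(x)+zh_s\}/\operatorname{expit}\{b_s(x)\}$, falls in the first case, because Cauchy's estimates allow $K_j=C^{j+1}j!$.

## 4. Remarks on the sampling model

Probabilities refer to both the strengths and the sampling of individuals. Coverage therefore has the same meaning as in random-effects meta-analysis (Higgins et al., 2009). Probabilistic bias analysis also treats bias parameters as random (Greenland, 2005), but specifies their distribution. Our guarantees are uniform over all selection functions and all distributions allowed by B2 and B3. Biases need not have mean zero and may all have the same sign.

Condition B3 can also be read as a smoothed analysis (Spielman and Teng, 2004) of a bounded sensitivity model. Start with arbitrary tilts bounded by $\Lambda$, and multiply each by an independent uniform variable on $[1-1/M,1]$. Then B2 and B3 hold. Thus $1/M$ measures the relative variation in strength.

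The proofs use only that $Y^a$ is bounded and that its conditional mean is identified in each trial. Replacing it by $(1+Y^a-Y^{a'})/2$ gives the corresponding results for treatment effects. For observational studies, take $P_s$ to be the law among those who received $a$ in study $s$. The equality in B1 then requires only consistency of potential outcomes, and (1) includes unmeasured confounding.

## 5. Estimation and inference

### 5.1 Proposed intervals

Let $(\Delta,\omega)$ be either $(\Delta_{\rm c},\omega_{\rm c})$ or $(\Delta_{\rm m},\omega_{\rm m})$. Suppose that statistics $\widehat\psi_1,\widehat r,\widehat\Delta$ satisfy
$$
\Pr\big[\,|\widehat\psi_1-\psi_1|\le\widehat r\ \text{ and }\ \Delta\le\widehat\Delta\,\big]\ge1-\beta . \tag{4}
$$
This requirement involves only identified quantities. We propose the interval
$$
\widehat\psi_1\pm\{\widehat r+\omega(\widehat\Delta)\}. \tag{5}
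$$

**Theorem 5 (Coverage).** *Assume B1–B3 and (4), with $0\le\beta<\alpha<1$. If $\delta=(\alpha-\beta)^{1/(m-1)}/M$, then (5) contains $\psi_0$ with probability at least $1-\alpha$.*

This follows from Theorem 2, the inequality $|\psi_1-\psi_0|\le\|g_1-g_0\|$, and a union bound.

The marginal version needs only simultaneous intervals for $\psi_1,\dots,\psi_m$. These can come from the doubly robust estimator of Dahabreh et al. (2023), applied to each trial, in which case coverage is asymptotic. Appendix D gives finite-sample constructions for both versions.

Under Theorem 3(3), one may impose (4) simultaneously for all pairs, take $\delta=(\alpha-\beta)/\{m(m-1)M\}$, and report the shortest interval. It is short whenever two trials are exchangeable with the target, even if we do not know which two and all the others are biased.

### 5.2 Optimal length

Suppose that we observe $n$ individuals from arm $a$ of each trial and $n$ from the target. We consider one setting for each working model of the doubly robust estimator.

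*Model O (saturated outcome model):* $X$ takes $J$ values, each with probability at least $c$ in every trial, where $0<c\le1/J$.

*Model P (known participation model):* $X\in[0,1]$, and the density ratios $w_s$ of $Q$ to the trial covariate laws are known and at most $1/c$, where $0<c\le1$. The functions $g_s$ are unrestricted.

A *configuration* specifies $P_0$, $P_1$, the trial covariate laws, the functions $h_s$, and the distributions of the strengths. An interval is *honest* if it has coverage at least $1-\alpha$ in every configuration of the model that satisfies B1–B3.

Let $L_n$ be the infimum of all $L$ for which some honest interval has length at most $L$, with probability at least $1-1/n$, in every configuration with $g_0=g_1=\dots=g_m$ almost surely. Thus $L_n$ is the best precision attainable when exchangeability in mean holds but is not assumed.

**Theorem 6 (Minimax length).** *Fix $m\ge2$, $\alpha\in(0,1)$, $\Lambda$, $J$, and $c$. Put $\delta=\alpha^{1/(m-1)}/M$.*

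1. *In Model O with $M$ fixed,*
$$
L_n=n^{-1/2}\exp\left\{\Big(\frac\kappa2+o(1)\Big)\frac{\log n}{\log\log n}\right\},\qquad \kappa=\operatorname{arccosh}\Big(\frac2\delta-1\Big).
$$

2. *In Model P with $M$ fixed,*
$$
L_n=n^{-\theta(\Lambda,\delta)/2+o(1)} .
$$

3. *In Model O with $M=M_n$, we have $L_n\to0$ if and only if $\log M_n=o(\log n)$. If $M_n=(\log n)^\gamma$ with $\gamma>0$, then $L_n=n^{-1/(2+2\gamma)+o(1)}$.*

*Intervals of the form (5) attain all these rates.*

The proof is in Appendix D. The lower bounds apply to all procedures that use the individual participant data.

By part 1, dropping exchangeability costs a factor that diverges more slowly than any power of $n$. The constant $\kappa$ does not involve the sensitivity parameter $\Lambda$. By part 2, the cost is polynomial if only the participation model is known. Under assumed exchangeability, either model would permit root-$n$ estimation. By part 3, relative variation in strength of $n^{-o(1)}$ is necessary and sufficient for honest intervals to shrink.

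## 6. Numerical illustration

Take six trials, $M=1$, and $\Lambda=\log2$, so that unmeasured variables can double the odds of participation. With $\delta=1/2$, each bound in Theorem 2 holds with probability at least $31/32$.

If the same limit on selection holds in the reference trial, a conventional sensitivity analysis gives the worst-case bias bound $\tanh(\Lambda/4)\approx0.172$, however closely the trials agree. Taking $D=1$ and $D=2$ in (2) gives
$$
\omega_{\rm c}(0.01)<0.091,\qquad \omega_{\rm c}(0.001)<0.029 .
$$
For marginal agreement, the exponent is $\theta(\log 2,1/2)\approx0.54$.

## 7. Discussion

When the strength of unmeasured selection varies, the restriction derived by Dahabreh et al. (2023) supports honest inference about the target population. Its value depends on what is compared. Agreement of conditional means controls the bias almost linearly. Agreement of standardized means controls it only through a fractional power, because biases can cancel across covariate strata.

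Conditions B2 and B3 remain untestable, and the analyst must choose $\Lambda$ and $M$. They exclude a bias mechanism that acts with exactly the same strength in every trial, since no comparison of trials could reveal it. Our optimality results concern length when exchangeability in mean holds, and we have not determined the optimal length when the trials truly disagree.

The constants are also large when there are few trials, so useful bounds require close agreement. The lower bound in Model O comes from high-order interactions among unmeasured variables. Restricting such interactions may give shorter intervals in applications.

## Appendix A. Two extrapolation lemmas

Write $|E|$ for Lebesgue measure. Let $E\subset[0,1]$ be compact with $|E|\ge\delta$, and put $I=[1-\delta,1]$. For $t\in I\setminus\{1\}$, let $x(t)$ be the largest $x$ with $|E\cap[x,1]|\ge1-t$. Set $x(1)=\max E$. Then $x(t)\in E$ and $|E\cap[x(t),1]|=1-t$, so
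$$
0\le x(t)\le t,\qquad |x(t)-x(t')|\ge|t-t'| . \tag{6}
$$

**Lemma 1.** *If $f$ is real and smooth on $[0,1]$ and $|f|\le\varepsilon$ on $E$, then for $D\ge1$,*
$$
|f(0)|\le T_D(2/\delta-1)\,\varepsilon+\frac{(1-\delta/2)^{D+1}}{(D+1)!}\sup_{[0,1]}|f^{(D+1)}| .
$$

*Proof.* We follow Bojanov's argument and keep the interpolation remainder. Let $t_0,\dots,t_D$ be the extremal points of the Chebyshev polynomial rescaled to $I$. Interpolate $f$ at $x_j=x(t_j)$. By (6), the absolute values of the Lagrange coefficients at zero satisfy
$$
\sum_j\prod_{i\ne j}\frac{x_i}{|x_i-x_j|}\le\sum_j\prod_{i\ne j}\frac{t_i}{|t_i-t_j|}=T_D(2/\delta-1).
$$
The equality follows by interpolating the rescaled Chebyshev polynomial, whose values at the $t_j$ alternate between $1$ and $-1$.

The remainder is at most $\sup|f^{(D+1)}|\prod_jx_j/(D+1)!$. The $t_j$ have mean $1-\delta/2$, so $\prod_jx_j\le\prod_jt_j\le(1-\delta/2)^{D+1}$. ∎

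Let $\mathbb S_\lambda=\{z:|\operatorname{Im}z|<\pi/\lambda\}$. Its Green function with real pole $t$ is
$$
\Gamma(z,t)=-\log|\tanh\{\lambda(z-t)/4\}|.
$$
For real $z$, this is a decreasing function of $|z-t|$. Let $H$ be the bounded harmonic function on $\mathbb S_\lambda\setminus I$ with boundary values 1 on $I$ and 0 on the edges of the strip.

To compute $H$, map the upper half of the strip to the upper half-plane by $u=\tanh\{\lambda(z-1+\delta/2)/2\}$. This sends $I$ to $[-k,k]$ and $0$ to $-u_0$. The Schwarz–Christoffel integral $\int\{(k^2-u^2)(1-u^2)\}^{-1/2}du$ then maps the half-plane to a rectangle. Its bottom corresponds to $I$, and its top to the upper edge of the strip. By reflection symmetry, $H$ equals one minus the relative height in this rectangle. Hence
$$
H(0)=\theta(\lambda,\delta).
$$

The function $H$ is superharmonic on the strip and vanishes on its boundary and at infinity. It is therefore a Green potential,
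$$
H(z)=\int_I\Gamma(z,t)\,\nu(dt). \tag{7}
$$
By the explicit map, the density of $\nu$ has at most inverse square-root singularities at the endpoints of $I$. Thus $\nu$ gives mass at most $C\sqrt r$ to every interval of length $r$.

The next lemma combines the two-constants theorem with a form of Beurling's shove theorem.

**Lemma 2.** *Suppose that $f$ is analytic on $\mathbb S_\lambda$ with $|f|\le B$, and that $|f|\le\varepsilon$ on $E$, where $\varepsilon\le1\le B$. Then $|f(0)|\le B\varepsilon^{\theta(\lambda,\delta)}$.*

*Proof.* We may assume $\varepsilon>0$. Let $\nu'$ be the image of $\nu$ under $t\mapsto x(t)$, and let $H'$ be its Green potential. By (6), $\nu'$ also gives mass at most $C\sqrt r$ to intervals of length $r$, so $H'$ is continuous. Again by (6),
$$
H'(x(t))\le H(t)=1,\qquad H'(0)\ge H(0).
$$
In particular, $H'\le1$ on the support of $\nu'$, which lies in $E$.

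The function $\log(|f|/B)+H'\log(B/\varepsilon)$ is subharmonic off that support. It is nonpositive on the support, and its upper limits at the edges of the strip and at infinity are nonpositive. The maximum principle gives
$$
|f(0)|\le B(\varepsilon/B)^{H'(0)}\le B\varepsilon^{H(0)}.\qquad∎
$$

## Appendix B. Proofs of Theorems 1 and 2

For a selection function $h$ with values in $[0,\Lambda]$, define
$$
G(z,x)=\frac{\mathrm E_0[Y^ae^{zh}\mid X=x]}{\mathrm E_0[e^{zh}\mid X=x]} .
$$
Then $G(0,\cdot)=g_0$, and $G(\rho_s,\cdot)=g_s$ when $h=h_s$. For $z=t+iy$ with $|y|<\pi/\Lambda$,
$$
\operatorname{Re}\big(e^{-iy\Lambda/2}e^{zh}\big)\ge e^{th}\cos(\Lambda y/2).
$$
Thus the denominator does not vanish, and
$$
|G(z,x)-g_1(x)|\le1/\cos(\Lambda y/2). \tag{8}
$$
It follows that $z\mapsto\int\sigma\{G(z,\cdot)-g_1\}\,dQ$ is analytic on $\mathbb S_\Lambda$ for every bounded measurable $\sigma(x)$.

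*Proof of Theorem 1.* Take $h=h_2$. If $\|g_0-g_1\|>0$, choose $\sigma=\operatorname{sign}(g_0-g_1)$. The analytic function above is nonzero at zero, so it has finitely many zeros in $[0,1]$. With probability one $\rho_2$ avoids them, and then $\|g_2-g_1\|>0$. For the second assertion, take $\sigma=1$. ∎

Now let $(V,\omega)$ denote either of the pairs
$$
V(z)=\|G(z,\cdot)-g_1\|,\quad\omega=\omega_{\rm c};
\qquad\qquad
V(z)=\Big|\int\{G(z,\cdot)-g_1\}\,dQ\Big|,\quad\omega=\omega_{\rm m}.
$$
In both cases $V$ is continuous on $[0,1]$, with values in $[0,1]$.

**Lemma 3.** *If $V\le\varepsilon$ on a compact set $E\subset[0,1]$ with $|E|\ge\delta$, then $V(0)\le\omega(\varepsilon)$. Consequently, the set $\mathcal B=\{z\in[0,1]:\omega(V(z))<V(0)\}$ has measure at most $\delta$.*

*Proof.* We may assume $\varepsilon\le1$. In the marginal case, apply Lemma 2 and (8) for each $\lambda>\Lambda$.

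In the conditional case, we remove the denominator of $G$. With $\sigma=\operatorname{sign}(g_0-g_1)$, put
$$
f(z)=\mathrm E_0\big[\sigma(X)\{Y^a-g_1(X)\}e^{z(h-\Lambda/2)}\big].
$$
Conditioning on $X$ gives $f(0)=V(0)$ and $|f(z)|\le e^{\Lambda/2}V(z)$ on $[0,1]$. Also $|f^{(j)}|\le e^{\Lambda/2}(\Lambda/2)^j$ there. Lemma 1 now gives the first assertion.

If $|\mathcal B|>\delta$, choose a compact $E\subset\mathcal B$ with $|E|\ge\delta$, and let $z_*$ maximize $V$ on $E$. Then $V(0)\le\omega(V(z_*))<V(0)$, a contradiction. ∎

*Proof of Theorem 2.* Let $\mathcal B_s$ be the set in Lemma 3 for $h=h_s$. Since $\omega$ is nondecreasing, the asserted inequality can fail only if $\rho_s\in\mathcal B_s$ for every $s\ge2$. This has probability at most $(M\delta)^{m-1}$. ∎

## Appendix C. Proofs of Theorems 3 and 4

*Proof of Theorem 3(1).* We argue along rays, as in Brudnyi and Ganzburg (1973). Write a point of $[0,1]^d$ as $zu$, where $z\in[0,1]$ and $\max_ju_j=1$. For each $u$, Lemma 3 applies to $h=\sum_ju_jh_{sj}$, so the exceptional values of $z$ have measure at most $\delta$. Under Lebesgue measure on the cube, $z$ is independent of $u$ and has density $d\,z^{d-1}\le d$. The exceptional set therefore has volume at most $d\delta$. Conclude as in Theorem 2. ∎

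*Proof of Theorem 3(2).* We use the geometric Kannan–Lovász–Simonovits lemma (Nazarov et al., 2003, Section 1, Proposition and closing remark). Let $\Pi$ have a log-concave probability density on a compact convex set $\mathcal K$, and let $\mathcal E\subset\mathcal K$ be closed. Let $\mathcal E_\delta$ consist of the points $h\in\mathcal E$ such that $\mathcal E$ occupies a fraction at least $1-\delta$ of every segment in $\mathcal K$ with endpoint $h$. The lemma states that
$$
\Pi(\mathcal E_\delta)\le\Pi(\mathcal E)^{1/\delta}.
$$

Let $\Pi$ be the law of the $h_s$. Let $V(h)$ be the conditional or marginal discrepancy between the population with tilt $h$ and the reference trial. This is continuous in $h$.

Along a segment from $h_0$ to $h$, the populations are tilts of the population at $h_0$ by the function $h-h_0+\Lambda/2\in[0,\Lambda]$. If $V(h_0)>\omega(\varepsilon')$, then $V(h_0)\ge\varepsilon'$, and Lemma 3 shows that $h_0\in\mathcal E_\delta$ for $\mathcal E=\{V\ge\varepsilon'\}$. Letting $\varepsilon'\downarrow\varepsilon$ and using the right-continuity of $\omega$, we obtain
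$$
\Pi\{V>\omega(\varepsilon)\}\le\Pi\{V>\varepsilon\}^{1/\delta}.
$$

Take $\varepsilon=\max_{s\ge2}V(h_s)$, which is independent of $h_0$. The random variable $\Pi\{V>\varepsilon\}$ is stochastically no larger than the minimum of $m-1$ independent uniform variables. That minimum has moment $\prod_{j=1}^{m-1}j/(j+1/\delta)$ of order $1/\delta$. ∎

*Proof of Theorem 3(3).* For each ordered pair, condition on the strength of the first trial and apply Theorem 2 with two trials. Then take a union bound. ∎

*Proof of Theorem 4(1).* Let $\omega(\varepsilon)$ be the supremum of $|f(0)|$ over smooth $f$ on $[0,1]$ such that $|f^{(j)}|\le K_j$ for all $j$, and $|f|\le K_0\varepsilon$ on a set of measure at least $\delta$. The proofs of Lemma 3 and Theorem 2(a) apply with this modulus and
$$
f(z)=\mathrm E_0[\sigma(X)\{Y^a-g_1(X)\}v_s(z;X,W)].
$$

Suppose that $\omega(0+)>0$. Choose such functions $f_i$ and sets $E_i$, with $\varepsilon_i\to0$ and $|f_i(0)|$ bounded away from zero. By the Arzelà–Ascoli theorem, a subsequence converges uniformly with all its derivatives. Its limit $f$ satisfies the same derivative bounds, and $f(0)\ne0$.

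The limit vanishes on $\limsup E_i$, taken along the subsequence, which has measure at least $\delta$. All derivatives of $f$ vanish at an accumulation point of this set. Since $\sum K_j/K_{j+1}=\infty$, the Denjoy–Carleman theorem (Hörmander, 1990, Theorem 1.3.8) says that such a function is identically zero. This is a contradiction. ∎

*Proof of Theorem 4(2).* For a nonincreasing summable positive sequence $(a_j)_{j\ge0}$, there is a smooth probability density supported in $[0,\sum a_j]$ whose $j$th derivative is bounded by $2^j/(a_0\cdots a_j)$ (Hörmander, 1990, Theorem 1.3.5).

Take $a_0=\zeta$ and $a_j=\min(\zeta,2K_{j-1}/K_j)$ for $j\ge1$. The derivative bounds are then at most $C_\zeta K_j$, and $\sum a_j\to0$ as $\zeta\to0$. Translating and multiplying by a small constant gives a function $f$ with
$$
f(0)>0,\qquad |f^{(j)}|\le K_j,\qquad 0\le f<\min(1,K_0-1),
$$
that vanishes on $[\eta/(mM),1]$. Here we may assume $\eta<1$.

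Let $U=\pm1$ be a fair sign in the target, and put $Y^a=(1+U)/2$ and $v_s=1+U\{f(z)-f(0)\}$. Give the reference trial strength 1. Then $g_0=1/2$ and $g_s=1/2+\{f(\rho_s)-f(0)\}/2$. With probability at least $1-\eta$, every trial has $g_s=1/2-f(0)/2$. ∎

## Appendix D. Proof of Theorem 6

### D.1 Upper bounds

Use (5) with $\beta=1/(2n)$ and $\delta_n=(\alpha-\beta)^{1/(m-1)}/M$.

In Model O, let $N_s(x)$ be the stratum counts and $\widehat g_s(x)$ the stratum means. Put
$$
r=\max_{s\geq1,\,x}\sqrt{\frac{\log(8mJn)}{2N_s(x)}},\qquad
\widehat r=r+\sqrt{\frac{\log(8n)}{2n}},\qquad
\widehat\Delta=\max_{s,x}|\widehat g_s(x)-\widehat g_1(x)|+2r .
$$
Let $\widehat\psi_1$ be the average of $\widehat g_1$ over the target sample. If a count is zero, report $[0,1]$. Hoeffding's inequality, applied conditionally on the counts, gives (4) for $\Delta_{\rm c}$.

All counts exceed $cn/2$ except with probability at most $mJe^{-cn/8}$. Suppose that exchangeability in mean holds. Then, for large $n$, both $\widehat r$ and $\widehat\Delta$ are at most $e_n=C\sqrt{\log n/n}$ with probability at least $1-1/n$. Hence, for every $D\geq1$,
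$$
L_n\le C'\left\{T_D(2/\delta_n-1)\,e_n+\frac{(\Lambda/2)^{D+1}}{(D+1)!}\right\}. \tag{9}
$$

For part 1, take the least $D$ for which the second term is at most $e_n$. Then $D\sim\log n/(2\log\log n)$ and $T_D(2/\delta_n-1)\le e^{(\kappa+o(1))D}$, which gives the upper bound.

For part 3, use $T_D(2/\delta_n-1)\le(4/\delta_n)^D$. If $\log M_n=o(\log n)$, let $n\to\infty$ and then $D\to\infty$ in (9). If $M_n=(\log n)^\gamma$, take
$$
D=\left\lfloor\frac{\log n}{(2+2\gamma)\log\log n}\right\rfloor . \tag{10}
$$
Both terms in (9) are then at most $n^{-1/(2+2\gamma)+o(1)}$.

In Model P, let $\widehat\psi_s$ be the mean of $w_s(X)Y$ in trial $s$. Put
$$
\widehat r=c^{-1}\sqrt{\log(4mn)/(2n)},\qquad \widehat\Delta=\max_s|\widehat\psi_s-\widehat\psi_1|+2\widehat r .
$$
Hoeffding's inequality gives (4) for $\Delta_{\rm m}$, and $L_n\le2\{\widehat r+\omega_{\rm m}(4\widehat r)\}$. Fix $\lambda>\Lambda$ in (3), let $n\to\infty$, and then let $\lambda\downarrow\Lambda$. Continuity of $\theta$ gives the upper bound in part 2.

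### D.2 A reduction for the lower bounds

Fix $\alpha'\in(\alpha,1)$, and put
$$
\delta'=\frac{(\alpha')^{1/(m-1)}}{M},\qquad I'=[1-\delta',1],\qquad \varepsilon_n=\frac1{\sqrt n\log n}.
$$
Let the strengths be uniform on $[1-1/M,1]$. They all fall in $I'$ with probability $\alpha'$. In every configuration below, $X$ is uniform in all populations.

**Lemma 4.** *Let $F=F_n$ satisfy $|F|\le\varepsilon_n$ on $I'$, $F(0)\ne0$, and $F(\rho_1)=0$ at some nonrandom $\rho_1\in I'$. Suppose that for each $\eta\in(0,1]$ there is a possibly random configuration, drawn independently of the strengths, with the following properties.*

*(a) Given the strengths, the law of the data is within $o(1)$ in total variation, uniformly in the strengths, of the following law: the outcomes are independent of each other and of all covariates, and those in trial $s$ are Bernoulli$\{1/2+\eta F(\rho_s)\}$.*

*(b) $\psi_0=1/2+\eta F(0)+o_P(|F(0)|)$.*

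*Then $L_n\ge c_0|F(0)|$ for large $n$, where $c_0>0$ depends only on $\alpha$ and $\alpha'$.*

*Proof.* Let $\bar P$ be the law of the data when there is no selection and all outcomes are independent fair coins. Choose an integer $K$ with $\alpha'(1-1/K)>\alpha$. For $j=1,\dots,K$, let $\mathcal N_j$ be the interval with center $1/2+jF(0)/K$ and radius $|F(0)|/(4K)$.

Suppose that an honest interval has length less than $|F(0)|/(2K)$ with $\bar P$-probability at least $1-1/n$. An interval this short meets at most one $\mathcal N_j$. For some $j$, it therefore misses $\mathcal N_j$ with $\bar P$-probability at least $1-1/n-1/K$.

Take $\eta=j/K$. When all strengths lie in $I'$, the Bernoulli law in (a) has Kullback–Leibler divergence at most $4mn\varepsilon_n^2=o(1)$ from $\bar P$. By Pinsker's inequality and (b), the probability of missing $\psi_0$, averaged over the configuration, is at least $\alpha'(1-1/K)-o(1)$. For large $n$ this exceeds $\alpha$, contradicting honesty. ∎

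### D.3 Lower bounds in Model O

Let $t_1,\dots,t_D$ be the zeros of the Chebyshev polynomial rescaled to $I'$, and put $\tau=\Lambda/(2D)$. In the target, let $U_1,\dots,U_D$ be independent signs, independent of $X$, with $\Pr[U_j=u]\propto e^{-\tau t_ju}$. In every trial use
$$
h=\tau\sum_{j=1}^D(U_j+1)\in[0,\Lambda].
$$
At strength $z$ the signs remain independent, with means $\tanh\{\tau(z-t_j)\}$.

Put $R=\{\Lambda\delta'/(8D)\}^D$ and $b=\min(1,\varepsilon_n/R)$. Given the signs, let $Y^a$ be Bernoulli with mean $1/2+(\eta b/2)\prod_jU_j$. Give the reference trial strength $\rho_1=t_1$. Properties (a) and (b) then hold exactly, with
$$
F(z)=\frac b2\prod_{j=1}^D\tanh\{\tau(z-t_j)\}.
$$

The monic Chebyshev polynomial satisfies
$$
\sup_{z\in I'}\prod_j|z-t_j|=2(\delta'/4)^D,\qquad \prod_jt_j=2(\delta'/4)^D\,T_D(2/\delta'-1).
$$
Since $ye^{-y}\le\tanh y\le y$ for $y\ge0$, we have $|F|\le bR\le\varepsilon_n$ on $I'$, and $|F(0)|\ge e^{-\Lambda/2}bR\,T_D(2/\delta'-1)$. Lemma 4 gives
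$$
L_n\ge c_0e^{-\Lambda/2}\,T_D(2/\delta'-1)\,\min\left\{\varepsilon_n,\Big(\frac{\Lambda\delta'}{8D}\Big)^D\right\}. \tag{11}
$$

For part 1, take the largest $D$ with $R\ge\varepsilon_n$. Then $D\sim\log n/(2\log\log n)$. Use $T_D(y)\ge\frac12e^{D\operatorname{arccosh}y}$, let $n\to\infty$, and then let $\alpha'\downarrow\alpha$.

For part 3, use $T_D(2/\delta'-1)\ge(\delta')^{-D}$. The right side of (11) is at least a constant times
$$
\min\big\{\varepsilon_n(\delta')^{-D},\ (\Lambda/(8D))^D\big\}.
$$
If $M_n\ge n^q$ along a subsequence for some $q>0$, a fixed $D>1/q$ keeps this quantity away from zero. If $M_n=(\log n)^\gamma$, the choice (10) gives $n^{-1/(2+2\gamma)+o(1)}$.

### D.4 Lower bound in Model P

We construct a nearly extremal analytic function, express it as an average of stratum-specific biases, and then hide the strata.

*The analytic function.* Let $\nu$ be the measure in (7) for $\lambda=\Lambda$ and the interval $I'$. Write $\bar\nu$ for its mass and $\theta'=\theta(\Lambda,\delta')$. Choose $t_1,\dots,t_N\in I'$ whose empirical distributions converge weakly to $\nu/\bar\nu$ as $N\to\infty$. Put
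$$
B_N(z)=\prod_{j=1}^N\tanh\{\Lambda(z-t_j)/4\}.
$$
Because $0\notin I'$,
$$
-N^{-1}\log|B_N(0)|\longrightarrow\theta'/\bar\nu .
$$
For each $\ell$, the kernel $\min(\Gamma,\ell)$ is continuous on $I'\times I'$, so its averages over the $t_j$ converge uniformly on $I'$. By Dini's theorem, $\int\min\{\Gamma(z,t),\ell\}\,\nu(dt)\to1$ uniformly on $I'$ as $\ell\to\infty$. Therefore
$$
\sup_{I'}|B_N|\le\exp\{-(1-o(1))N/\bar\nu\}.
$$

Put $y_0=\pi/\Lambda$, $f(z)=B_N(z)e^{-z^2}$, $C=\Lambda e^{y_0^2}/(2\sqrt\pi)$, and $F=f/(2C)$. We can choose $N=(1+o(1))\bar\nu\log(1/\varepsilon_n)$ so that
$$
\sup_{I'}|F|\le\varepsilon_n,\qquad |F(0)|=\varepsilon_n^{\theta'+o(1)}. \tag{12}
$$

*The representation.* For real $z$, apply the residue theorem to $f(\zeta)(\Lambda/2)\coth\{\Lambda(\zeta-z)/2\}$ on the strip $|\operatorname{Im}\zeta|\le y_0$. The only pole is at $\zeta=z$, and the Gaussian factor removes the contributions at infinity. At $\zeta=t\pm iy_0$, the hyperbolic cotangent equals $\tanh\{\Lambda(t-z)/2\}$. Hence
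$$
f(z)=\frac\Lambda{2\pi}\int_{\mathbb R}\operatorname{Im}f(t+iy_0)\,\tanh\{\Lambda(z-t)/2\}\,dt .
$$
Since $|B_N|=1$ on the edges of the strip, $\operatorname{Im}f(t+iy_0)=e^{y_0^2-t^2}b(t)$ for a function $b$ with $|b|\le1$. For $\xi$ normal with mean 0 and variance $1/2$, we obtain
$$
F(z)=\tfrac12\,\mathrm E\big[b(\xi)\tanh\{\Lambda(z-\xi)/2\}\big]. \tag{13}
$$

*Hiding the strata.* Following the idea of Robins and Ritov (1997), divide $[0,1]$ into $n^3$ equal cells and give them independent labels distributed as $\xi$. In a cell with label $t$, let the sign $U$ have target mean $-\tanh(\Lambda t/2)$. Given $U$, let $Y^a$ be Bernoulli with mean $1/2+\eta b(t)U/2$. In every trial use $h=\Lambda(U+1)/2$, and give the reference trial strength $\rho_1=t_1$.

At strength $z$, the conditional outcome mean in such a cell is $1/2+(\eta/2)b(t)\tanh\{\Lambda(z-t)/2\}$. Except with probability at most $(mn)^2/n^3$, no two trial participants share a cell. On that event, averaging over the labels and using (13) gives exactly the Bernoulli law in property (a).

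The estimand $\psi_0$ is an average of $n^3$ independent bounded variables with mean $1/2+\eta F(0)$. Its standard deviation is at most $n^{-3/2}$, which is $o(|F(0)|)$ by (12). Thus property (b) holds.

Lemma 4 and (12) give $L_n\ge n^{-\theta'/2+o(1)}$. Letting $\alpha'\downarrow\alpha$ completes the proof. ∎

## References

Bojanov, B. (1993). Elementary proof of the Remez inequality. *American Mathematical Monthly* 100, 483–485.

Brudnyi, Y. A. and Ganzburg, M. I. (1973). On an extremal problem for polynomials in $n$ variables. *Mathematics of the USSR–Izvestiya* 7, 345–356.

Dahabreh, I. J. et al. (2022). Global sensitivity analysis for studies extending inferences from a randomized trial to a target population. arXiv:2207.09982.

Dahabreh, I. J., Robertson, S. E., Petito, L. C., Hernán, M. A., and Steingrimsson, J. A. (2023). Efficient and robust methods for causally interpretable meta-analysis: transporting inferences from multiple randomized trials to a target population. *Biometrics* 79, 1057–1072.

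Demanet, L. and Townsend, A. (2019). Stable extrapolation of analytic functions. *Foundations of Computational Mathematics* 19, 297–331.

Dunn, R., Wasserman, L., and Ramdas, A. (2023). Distribution-free prediction sets for two-layer hierarchical models. *Journal of the American Statistical Association* 118, 2491–2502.

Garnett, J. B. and Marshall, D. E. (2005). *Harmonic Measure*. Cambridge University Press.

Greenland, S. (2005). Multiple-bias modelling for analysis of observational data. *Journal of the Royal Statistical Society A* 168, 267–306.

Guo, Z., Li, X., Han, L., and Cai, T. (2023). Robust inference for federated meta-learning. arXiv:2301.00718.

Higgins, J. P. T., Thompson, S. G., and Spiegelhalter, D. J. (2009). A re-evaluation of random-effects meta-analysis. *Journal of the Royal Statistical Society A* 172, 137–159.

Hill, A. B. (1965). The environment and disease: association or causation? *Proceedings of the Royal Society of Medicine* 58, 295–300.

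Hörmander, L. (1990). *The Analysis of Linear Partial Differential Operators I*, 2nd edition. Springer.

Hussain, Z. et al. (2023). Falsification of internal and external validity in observational studies via conditional moment restrictions. arXiv:2301.13133.

Kalavasis, A., Zadik, I., and Zampetakis, M. (2024). Transfer learning beyond bounded density ratios. arXiv:2403.11963.

Karlsson, R. K. A. and Krijthe, J. H. (2023). Detecting hidden confounding in observational data using multiple environments. *Advances in Neural Information Processing Systems* 36.

Meek, C. (1995). Strong completeness and faithfulness in Bayesian networks. *Uncertainty in Artificial Intelligence* 11, 411–418.

Nazarov, F., Sodin, M., and Volberg, A. (2003). The geometric Kannan–Lovász–Simonovits lemma, dimension-free estimates for volumes of sublevel sets of polynomials, and distribution of zeroes of random analytic functions. *St. Petersburg Mathematical Journal* 14; arXiv:math/0108212.

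Nie, X., Imbens, G., and Wager, S. (2021). Covariate balancing sensitivity analysis for extrapolating randomized trials across locations. arXiv:2112.04723.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Statistics in Medicine* 16, 285–319.

Robins, J. M., Rotnitzky, A., and Scharfstein, D. O. (2000). Sensitivity analysis for selection bias and unmeasured confounding in missing data and causal inference models. In *Statistical Models in Epidemiology, the Environment, and Clinical Trials*, 1–94. Springer.

Robins, J. M., Scheines, R., Spirtes, P., and Wasserman, L. (2003). Uniform consistency in causal inference. *Biometrika* 90, 491–515.

Rosenbaum, P. R. (2001). Replicating effects and biases. *The American Statistician* 55, 223–227.

Spielman, D. A. and Teng, S.-H. (2004). Smoothed analysis of algorithms. *Journal of the ACM* 51, 385–463.

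Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *Journal of the American Statistical Association* 101, 1619–1637.

Yomdin, Y. (2014). Remez-type inequality for smooth functions. In *Geometry and Its Applications*. Springer.
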